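\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\tr}{\operatorname{tr}}

\title{Minimax rates and observational regimes for the mean and covariance of discretely observed high-dimensional functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $p$ curves are recorded with noise at $N$ random times for each of $n$ subjects, that the mean and covariance functions have bounded second derivatives, and that $L=\log(ep)=o(n)$. The known rates for the largest $L^2$ error across components are $\{L/(nN)\}^{2/5}+(L/n)^{1/2}$ for means and $\{L/(nN^2)\}^{1/3}+(L/n)^{1/2}$ for covariances. This paper shows that neither is optimal. The minimax rates are
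\[
(nN)^{-2/5}+(L/n)^{1/2}\qquad\text{and}\qquad (nN^2)^{-6/17}+(nN)^{-2/5}+(L/n)^{1/2}.
\]
Thus the dimension does not affect the nonparametric terms, and the usual covariance rate $n^{-1/3}$ for sparse data can be improved even when $p=1$. The minimax rates in the uniform metric are also found. For the mean, both minimax rates are obtained for arbitrary unequal numbers of observations. The analysis rests on sharper bounds for local linear estimators under generic weights.
\end{abstract}

\noindent\emph{Keywords:} Concentration inequalities, High-dimensional data, Local linear smoothing, Low-rank approximation, Minimax rates.

\section{Introduction}

Most methods for functional data start from estimates of mean and covariance functions. Their accuracy depends on the number of subjects $n$ and on the number $N$ of measurements per curve. For one curve per subject, Cai and Yuan \cite{CY} found the minimax $L^2$ rate for the mean. Li and Hsing \cite{LH} and Zhang and Wang \cite{ZW} analyzed local linear smoothers, which reach the parametric rate once $N$ is of order $n^{1/4}$.

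When each subject contributes a large number $p$ of curves, the relevant loss is the largest error over components or pairs of components. Write $L=\log(ep)$. Petersen \cite{P} bounded this loss for local linear estimators with generic weights and arbitrary numbers of observations. Guo, Li, Qiao and Wang \cite{GLQW} obtained concentration inequalities for comparable numbers of observations, under a condition that prevents the observation times from clustering. Both analyses lead to the univariate $L^2$ rates with $n$ replaced by $n/L$, and so to a transition at $N\asymp(n/L)^{1/4}$. The bounds of \cite{P} also contain a tail term which left open whether covariance estimation has an ultra-dense regime, that is, one with parametric rate and negligible bias.

Several minimax results are known for $p=1$. Yan and Yao \cite{YY} proved that the two-dimensional rate, which is $(nN^2)^{-1/3}+n^{-1/2}$ for smoothness two, is optimal for covariance classes defined by $L^2$ approximation. Chang and Hu \cite{CH} treated covariance classes defined by mixed or pathwise Sobolev conditions, and found the uniform rate for the mean. Uniform rates for fixed synchronous designs are given in \cite{BHH,BH}. These results do not determine the optimal covariance rate under random designs and bounded second derivatives, which is the setting of \cite{LH,ZW,P,GLQW}.

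This paper makes three contributions. First, the four main bounds of \cite{P} are sharpened for the same estimators (Theorems~\ref{t1}, \ref{t3}, \ref{t5} and \ref{t7}). In $L^2$, the factor $L$ is removed from the part of the variance that depends on the bandwidth, and an ultra-dense covariance regime is obtained. Second, the minimax rates for the mean are determined in both metrics for every array of observation numbers (Theorems~\ref{t2} and \ref{t4}). Third, the minimax rates for the covariance are determined in both metrics for every $N\ge2$ (Theorems~\ref{t6} and \ref{t8}). The $L^2$ covariance rate is attained by truncating the singular value decompositions of dyadic blocks of a local linear estimate. Singular value thresholding of dyadic blocks under a trace bound was used in \cite{CH} for other classes, where it gives one-dimensional rates; see also \cite{KLT} for low-rank covariance estimation. Here the exponent $6/17$ results from the interaction of a trace bound with bivariate smoothness.

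Section~\ref{s2} describes the model and the estimators. Sections~\ref{s3} and \ref{s4} state the results for means and covariances, Section~\ref{s5} discusses their scope, and Section~\ref{s6} contains the proofs.

\section{Methodology}\label{s2}

Let $X_i=(X_{i1},\dots,X_{ip})$, $1\le i\le n$, be iid vectors of jointly measurable processes, with all domains rescaled to $[0,1]$. Put $\mu_j=EX_{ij}$, $U_{ij}=X_{ij}-\mu_j$ and $\gamma_{jk}(s,t)=E\{U_{ij}(s)U_{ik}(t)\}$. One observes the times $T_{ij\ell}$ and
\[
Y_{ij\ell}=X_{ij}(T_{ij\ell})+\epsilon_{ij\ell},\qquad 1\le \ell\le N_{ij},
\]
where the errors are centered and the $N_{ij}\ge1$ are deterministic. Everything may vary with $n$, subject to $L/n\to0$; bounded $p$ is allowed. Set $\Lambda=L+\log n$. The $L^2$ and uniform norms are $\nm\cdot$ and $\nm\cdot_\infty$, and $(f\otimes g)(s,t)=f(s)g(t)$.

For a kernel $K$, let $K_b=b^{-1}K(\cdot/b)$. Let $a_{ij}$ and $a_{ijk}$ be positive subject weights, each summing to one over $i$. The estimator $\hat\mu_j(t)$ is the intercept $\theta_0$ of the minimizer of
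\[
\sum_i\frac{a_{ij}}{N_{ij}}\sum_\ell K_{b_{\mu_j}}(T_{ij\ell}-t)\{Y_{ij\ell}-\theta_0-\theta_1(T_{ij\ell}-t)\}^2,
\]
and $\hat\gamma_{jk}(s,t)$ is the intercept of the minimizer of
\[
\sum_i\frac{a_{ijk}}{|\cI_{ijk}|}\sum_{(\ell,m)\in\cI_{ijk}}K_{b_{\gamma_j}}(T_{ij\ell}-s)K_{b_{\gamma_k}}(T_{ikm}-t)\{Z_{ijk\ell m}-\theta_0-\theta_1(T_{ij\ell}-s)-\theta_2(T_{ikm}-t)\}^2 .
\]
The sets $\cI_{ijk}$ are given below. An estimate is set to zero where the minimizer is not unique. As in \cite{P,GLQW}, $\hat\gamma_{jk}$ is analyzed with known means, so that $Z_{ijk\ell m}=\{Y_{ij\ell}-\mu_j(T_{ij\ell})\}\{Y_{ikm}-\mu_k(T_{ikm})\}$. The minimax results do not assume known means. They use $\tilde\gamma_{jk}=\hat g_{jk}-\hat\mu_j\otimes\hat\mu_k$, as in \cite{LH}, where $\hat g_{jk}$ is the same smoother applied to $Y_{ij\ell}Y_{ikm}$.

The SUBJ scheme has $a_{ij}=a_{ijk}=1/n$. The OBS scheme has $a_{ij}\propto N_{ij}$ and $a_{ijk}\propto|\cI_{ijk}|$. In the notation of \cite{P}, $a_{ij}=w_{ij}N_{ij}$ and $a_{ijk}=v_{ijk}|\cI_{ijk}|$.

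\subsection{Observational Designs}

All results hold for both designs of \cite{P}.

\begin{defn}
In the fully random (FR) design, all the $T_{ij\ell}$ are independent, and $T_{ij\ell}$ has density $f_j$. In the simultaneous random (SR) design, $N_{ij}=N_i$ and $T_{ij\ell}=T_{i\ell}$ for all $j$, and the $T_{i\ell}$ are iid with density $f_1=\dots=f_p$.
\end{defn}

If the design is FR and $j\ne k$, then $\cI_{ijk}$ contains all pairs $(\ell,m)$ with $\ell\le N_{ij}$ and $m\le N_{ik}$. Otherwise it contains those with $\ell\neq m$.

\subsection{Technical Assumptions on Model Parameters}

Let $M\ge1$ be a fixed constant. The following conditions are to hold for all indices.
\begin{itemize}
\item[A1] $K$ is a symmetric density of bounded variation that vanishes outside $[-1,1]$.
\item[A2] $K$ is Lipschitz on $\mathbb R$.
\item[B1] The design is FR or SR. The curves, the times and the errors form three independent collections.
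\item[B2] $M^{-1}\le f_j\le M$.
\item[B3] $\mu_j$ is twice differentiable and $\nm{\mu_j''}_\infty\le M$.
\item[B4] $\gamma_{jk}$ is twice differentiable, with second partial derivatives bounded by $M$.
\end{itemize}

\begin{defn}
A sequence $\delta$ is the minimax rate for a loss over a class of distributions if two conditions hold. Some estimator has loss $O_P(\delta)$ uniformly over the class. Also, for some $c>0$ and all large $n$, every estimator has loss at least $c\delta$ with probability at least $1/4$ under some member of the class.
\end{defn}

In minimax statements, the type of design and the $N_{ij}$ are given, and $M$ exceeds a suitable absolute constant.

\section{Mean Estimation}\label{s3}

\subsection{$L^2$ Convergence}

Define $\bar a_j=\max_ia_{ij}$, $A_j=\sum_ia_{ij}^2$ and $q_j=\sum_ia_{ij}^2\{1+(N_{ij}b_{\mu_j})^{-1}\}$.
\begin{itemize}
\item[C1] $Ee^{|U_{ij}(t)|/M}\le2$ for all $t$, and $Ee^{|\epsilon_{ij\ell}|/M}\le2$. For each $j$, the errors are independent over $(i,\ell)$.
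\item[C2] $\max_jb_{\mu_j}\to0$ and $\max_jq_j\log(ep/b_{\mu_j})\to0$.
\end{itemize}

\begin{thm}\label{t1}
Under A1, B1--B3, C1 and C2,
\[
\max_j\nm{\hat\mu_j-\mu_j}=O_P\Big(\max_j\big[b_{\mu_j}^2+q_j^{1/2}+(LA_j)^{1/2}+L\bar a_jb_{\mu_j}^{-1/2}\log(1/b_{\mu_j})\big]\Big).
\]
\end{thm}

\begin{rem}
Theorem 1 of \cite{P} has $b_{\mu_j}^2+(Lq_j)^{1/2}+L\bar a_jb_{\mu_j}^{-1}$ inside the maximum. Since $A_j\le q_j$, both stochastic terms are improved. The hypotheses there imply those above. For C2, this follows from $q_j\log(1/b_{\mu_j})\le\bar a_j/b_{\mu_j}+b_{\mu_j}^{-2}\sum_ia_{ij}^2/N_{ij}$.
\end{rem}

Let $\bar N_j=n^{-1}\sum_iN_{ij}$.

\begin{cor}\label{c1}
Assume A1, B1--B3 and C1. For SUBJ, let $N_*=\min_j(n^{-1}\sum_iN_{ij}^{-1})^{-1}$. For OBS, let $N_*=\min_j\bar N_j$ and suppose that $\max_{i,j}N_{ij}/\bar N_j=O(1)$. If $b_{\mu_j}=\max\{(nN_*)^{-1/5},(L/n)^{1/3}\}$, then
\[
\max_j\nm{\hat\mu_j-\mu_j}=O_P\{(nN_*)^{-2/5}+(L/n)^{1/2}\}.
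\]
\end{cor}

Let $\cP_\mu$ consist of the distributions that satisfy B1--B3, C1 and $\nm{\mu_j}_\infty\le M$, and whose errors are identically distributed for each $j$. Define the effective sample size
\[
n_j(b)=\sum_{i=1}^n\frac{N_{ij}b}{1+N_{ij}b}.
\]
It increases with $b$, and $nb/2\le n_j(b)\le n$ for $b\le1$.

\begin{thm}\label{t2}
Let the $N_{ij}$ be arbitrary, and let $h_j$ solve $h_j^4n_j(h_j)=1$. The minimax rate over $\cP_\mu$ for the largest $L^2$ error of the $p$ mean estimates is
\[
\max_jh_j^2+(L/n)^{1/2}.
\]
If $N_{ij}\equiv N$, this is of order $(nN)^{-2/5}+(L/n)^{1/2}$.
\end{thm}

\begin{rem}
For $N_{ij}\equiv N$, the parametric rate $(L/n)^{1/2}$ is attainable exactly when $N\gtrsim n^{1/4}L^{-5/4}$. This threshold is smaller by a factor $L$ than that of \cite{P,GLQW}. If $L\gtrsim n^{1/5}$, one observation per curve suffices.
\end{rem}

\begin{rem}
For unequal $N_{ij}$, optimizing the weights in Theorem~\ref{t1} is not enough. Suppose that $L\asymp n^{1/10}$, that about $n^{9/10}$ subjects have $n$ observations per curve, and that the others have one. The bound of Theorem~\ref{t1} is then at least of order $n^{-2/5}$, whereas the minimax rate is $n^{-9/20}$. The estimator in the proof of Theorem~\ref{t2} uses SUBJ weights in $\lceil L\rceil$ estimated directions of large variance, and inverse variance weights in the remaining directions.
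\end{rem}

\subsection{Uniform Convergence}

Put $\tau_{ij}(b)=\min\{1/b,\,1+\Lambda/(N_{ij}b)\}$ and $\kappa_j=\max_ia_{ij}\tau_{ij}(b_{\mu_j})$.
\begin{itemize}
\item[C3] $\min_jb_{\mu_j}\ge n^{-M}$, $\max_jb_{\mu_j}\to0$ and $\Lambda\max_jq_j\to0$.
\end{itemize}

\begin{thm}\label{t3}
Under A1, A2, B1--B3, C1 and C3, almost surely,
\[
\max_j\nm{\hat\mu_j-\mu_j}_\infty=O\Big(\max_j\big[b_{\mu_j}^2+(\Lambda q_j)^{1/2}+\Lambda\kappa_j\big]\Big).
\]
\end{thm}

\begin{thm}\label{t4}
Let the $N_{ij}$ be arbitrary, and let $h$ solve $\sum_{j=1}^p\exp\{-h^4n_j(h)\}=h$. The minimax rate over $\cP_\mu$ for the largest uniform error of the mean estimates is $h^2$. If $N_{ij}\equiv N$, this is of order $\{\Lambda/(nN)\}^{2/5}+(\Lambda/n)^{1/2}$.
\end{thm}

\begin{rem}
Theorem~\ref{t3} replaces $\bar a_j/b_{\mu_j}$ in Theorem 2 of \cite{P} by $\kappa_j$, which is never larger. By Theorem~\ref{t4}, the optimized uniform mean rates of \cite{P} cannot be improved when the $N_{ij}$ are equal. For $p=1$ and equal $N_{ij}$, the rate agrees with Theorem 3.2 of \cite{CH}.
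\end{rem}

\section{Covariance Estimation}\label{s4}

\subsection{$L^2$ Convergence}

Define $\beta_{jk}=b_{\gamma_j}b_{\gamma_k}$, $\bar a_{jk}=\max_ia_{ijk}$, $A_{jk}=\sum_ia_{ijk}^2$ and
\[
q_{jk}=\sum_ia_{ijk}^2\{1+(N_{ij}b_{\gamma_j})^{-1}\}\{1+(N_{ik}b_{\gamma_k})^{-1}\}.
\]
\begin{itemize}
\item[D1] $N_{ij}\ge2$, $Ee^{U_{ij}^2(t)/M^2}\le2$ for all $t$, and $Ee^{\epsilon_{ij\ell}^2/M^2}\le2$. Under FR, all errors are independent. Under SR, the vectors $(\epsilon_{ij\ell})_{j\le p}$ are independent over $(i,\ell)$.
\item[D2] $\max_jb_{\gamma_j}\to0$ and $\max_{j,k}q_{jk}\log(ep/\beta_{jk})\to0$.
\end{itemize}

\begin{thm}\label{t5}
Under A1, B1, B2, B4, D1 and D2,
\[
\max_{j,k}\nm{\hat\gamma_{jk}-\gamma_{jk}}=O_P\Big(\max_{j,k}\big[b_{\gamma_j}^2+q_{jk}^{1/2}+(LA_{jk})^{1/2}+L\bar a_{jk}\beta_{jk}^{-1/2}\log(1/\beta_{jk})\big]\Big).
\]
\end{thm}

The stochastic terms in Theorem 3 of \cite{P} are of order $(Lq_{jk})^{1/2}+L\bar a_{jk}\beta_{jk}^{-1}$. Assumption D2 takes the place of the bandwidth condition used there.

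\begin{cor}\label{c2}
Assume A1, B1, B2, B4 and D1. For SUBJ, let $N_*=\min_j(n^{-1}\sum_iN_{ij}^{-2})^{-1/2}$. For OBS, let $N_*=\min_j\bar N_j$ and suppose that $N_{ij}/\bar N_j$ and $n\bar N_j\bar N_k/\sum_iN_{ij}N_{ik}$ are uniformly bounded. If $b_{\gamma_j}=\max\{(nN_*^2)^{-1/6},(L/n)^{1/3}\}$, then
\[
\max_{j,k}\nm{\hat\gamma_{jk}-\gamma_{jk}}=O_P\{(nN_*^2)^{-1/3}+(L/n)^{1/2}\}.
\]
If also $N_*n^{-1/4}L^{3/4}\to\infty$, then $b_{\gamma_j}^2$, $(q_{jk}-A_{jk})^{1/2}$ and the last term in Theorem~\ref{t5} are all $o\{(L/n)^{1/2}\}$.
\end{cor}

The last assertion gives, in $L^2$, the ultra-dense regime left open in Remark 11 of \cite{P}.

A further step improves the exponent $1/3$. Suppose that $N_{ij}\equiv N\ge2$, and put
\begin{equation}\label{delta}
\delta=(nN^2)^{-6/17}+(nN)^{-2/5}+(L/n)^{1/2}.
\end{equation}
Let $P_u$ be the orthogonal projection of $L^2[0,1]$ onto the functions that are affine on each dyadic interval of length $2^{-u}$. Set $D_0=P_0$ and $D_u=P_u-P_{u-1}$. The $(u,v)$ block of a bivariate function $g$ is $g^{uv}=(D_u\otimes D_v)g$. In orthonormal bases, it is a matrix with at most $2^{u+1}$ rows and $2^{v+1}$ columns. Let $J$ be the least integer with $4^{-J}\le\delta$. For $0\le u,v\le J$, define
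\[
\Delta_{uv}=|(u\wedge v)-2J/3|+J-(u\vee v),\qquad
\rho_{uv}=\min\big\{2^{(u\wedge v)+1},\ \lfloor2^{4J-2u-2v+\Delta_{uv}/8}\rfloor\big\}.
\]
Compute $\tilde\gamma_{jk}$ with equal weights, a kernel satisfying A1 and A2, and all bandwidths equal to $\delta^{1/2}$. The estimator $\check\gamma_{jk}$ keeps the $\rho_{uv}$ leading terms of the singular value decomposition of $\tilde\gamma_{jk}^{uv}$ for $u,v\le J$, and discards all other blocks.

Let $\cP_\gamma$ consist of the members of $\cP_\mu$ that satisfy B4 and D1.

\begin{thm}\label{t6}
Let $N_{ij}\equiv N\ge2$. The minimax rate over $\cP_\gamma$ for the largest $L^2$ error of the covariance estimates is the sequence $\delta$ in \eqref{delta}. It is attained by $\check\gamma_{jk}$.
\end{thm}

\begin{rem}
This rate is of smaller order than those of \cite{P,GLQW} throughout their non-dense range $N=o\{(n/L)^{1/4}\}$. For bounded $p$ there are three regimes. The rate is $(nN^2)^{-6/17}$ up to $N\asymp n^{2/13}$, then $(nN)^{-2/5}$ up to $N\asymp n^{1/4}$, and $n^{-1/2}$ thereafter. For general $p$, the parametric rate is attainable exactly when $N\gtrsim\max\{n^{1/4}L^{-5/4},\,n^{5/24}L^{-17/24}\}$.
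\end{rem}

\begin{rem}
Theorem~\ref{t6} is consistent with the lower bound of \cite{YY}, which concerns a larger class. By the mean value theorem, B4 implies
\begin{equation}\label{incr}
E\{U_{ij}(s)-U_{ij}(t)\}^2=\gamma_{jj}(s,s)-2\gamma_{jj}(s,t)+\gamma_{jj}(t,t)\le M|s-t|^2 .
\end{equation}
This restricts the nuclear norms of the blocks of every auto- and cross-covariance. An $L^2$ approximation condition of order two does not imply \eqref{incr}.
\end{rem}

\subsection{Uniform Convergence}

Put $\kappa_{jk}=\max_ia_{ijk}\tau_{ij}(b_{\gamma_j})\tau_{ik}(b_{\gamma_k})$. It is at most the quantity $\bar a_{jk}/\beta_{jk}$ in Theorem 4 of \cite{P}.
\begin{itemize}
\item[D3] $\min_jb_{\gamma_j}\ge n^{-M}$, $\max_jb_{\gamma_j}\to0$ and $\Lambda\max_{j,k}q_{jk}\to0$.
\end{itemize}

\begin{thm}\label{t7}
Under A1, A2, B1, B2, B4, D1 and D3, the error $\max_{j,k}\nm{\hat\gamma_{jk}-\gamma_{jk}}_\infty$ is almost surely $O(\max_{j,k}[b_{\gamma_j}^2+(\Lambda q_{jk})^{1/2}+\Lambda\kappa_{jk}])$. It is also
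\[
O_P\Big(\max_{j,k}\big[b_{\gamma_j}^2+\{\Lambda(q_{jk}-A_{jk})\}^{1/2}+(LA_{jk})^{1/2}+\Lambda^2\kappa_{jk}/L\big]\Big).
\]
\end{thm}

\begin{thm}\label{t8}
Let $N_{ij}\equiv N\ge2$. The minimax rate over $\cP_\gamma$ for the largest uniform error of the covariance estimates is
\[
\delta_\infty=\{\Lambda/(nN^2)\}^{1/3}+\{\Lambda/(nN)\}^{2/5}+(L/n)^{1/2}.
\]
Under A1 and A2, it is attained by $\tilde\gamma_{jk}$ with equal weights and all bandwidths equal to $\delta_\infty^{1/2}$.
\end{thm}

\begin{rem}\label{rbal}
Theorems~\ref{t6} and \ref{t8} extend to comparable numbers of observations. The upper bounds hold, after discarding data, if for each $(j,k)$ a fixed fraction of the subjects have $N_{ij}\wedge N_{ik}\ge N$. The proofs of the lower bounds need only $\max_j\sum_iN_{ij}^2=O(nN^2)$. They use centered Gaussian processes, Gaussian errors and uniform design densities.
\end{rem}

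\section{Discussion}\label{s5}

The cost of high dimensionality depends on the metric. In the uniform metric, $\log p$ enters every term of the minimax rate. In $L^2$ it enters only the parametric term. The reason is that the fluctuations of an $L^2$ error are governed by its largest variance in a single direction, which does not grow as the bandwidth shrinks. The two metrics therefore divide the observational regimes differently.

Two questions are not settled here. The minimax covariance rates are not determined for arrays $N_{ij}$ outside the scope of Remark~\ref{rbal}, although Theorems~\ref{t5} and \ref{t7} still give upper bounds. Also, the bandwidths and ranks are tuned to smoothness of order two, and adaptation to unknown smoothness is not considered.

\section{Technical Details}\label{s6}

Positive constants $c,C$ depend only on $M$, $K$ and the constants in the hypotheses, and $n$ is taken sufficiently large. Given $x\ge1$, an event is called \emph{likely} if its probability is at least $1-Ce^{-x}$. Put $y=x+\log n$. To obtain $O_P$ statements, take $x=RL$ with $R\ge2$ fixed and use the union bound, since $p^2e^{-x}\le e^{-R}$. The constants in error bounds may then depend on $R$, but those in probabilities do not. To obtain almost sure statements, take $x=2\Lambda$ and use the Borel--Cantelli lemma.

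The following standard results are used. In the first two, the $\xi_i$ are independent elements of a separable Hilbert space. For a symmetric subset $\cG$ of its unit ball, $\nm\xi_\cG=\sup_{h\in\cG}\ip\xi h$.
\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Theorem 2.5]{Bosq}. If $\sum_iE\nm{\xi_i}^\nu\le\nu!\,\sigma^2B^{\nu-2}$ for all integers $\nu\ge2$, then $\nm{\sum_i(\xi_i-E\xi_i)}\le C(\sigma\sqrt x+Bx)$ with probability at least $1-2e^{-x}$.
\item \emph{Talagrand's inequality} \cite[Theorem 1.1]{KR}. If $E\xi_i=0$, $\nm{\xi_i}\le B$ and $\sum_iE\ip{\xi_i}h^2\le\sigma^2$ for $h\in\cG$, then $\nm{\sum_i\xi_i}_\cG\le C(E\nm{\sum_i\xi_i}_\cG+\sigma\sqrt x+Bx)$ with probability at least $1-e^{-x}$.
\item \emph{Fano's lemma} \cite[Chapter 2]{T}. Suppose that $H\ge3$ distributions have targets at mutual distance at least $2\eta$, and that each has Kullback--Leibler divergence at most $(\log H)/16$ from a common distribution. Then every estimator errs by at least $\eta$ with probability at least $1/4$ under one of them.
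\item \emph{The Varshamov--Gilbert bound} \cite[Lemma 2.9]{T}. For $m\ge8$, the cube $\{0,1\}^m$ has a subset $\Theta_m$ with at least $2^{m/8}$ elements at mutual Hamming distance at least $m/8$.
\end{itemize}

\subsection{Auxiliary Lemmas for Local Linear Smoothing}

Fix $j$ or $(j,k)$. Two smoothing problems on $[0,1]^d$ are treated together, under A1 and B1--B3.
\begin{itemize}
\item For $d=1$, assume C1. Let $\cI_i=\{1,\dots,N_{ij}\}$ and $T_{i\iota}=T_{ij\iota}$. The response is $Y_{ij\iota}$, the target is $g=\mu_j$, and $G_i=U_{ij}$.
\item For $d=2$, assume B4, D1 and $\nm{\mu_j}_\infty,\nm{\mu_k}_\infty\le M$. Let $\cI_i=\cI_{ijk}$ and $T_{i\iota}=(T_{ij\ell},T_{ikm})$ for $\iota=(\ell,m)$. The response is $Y_{ij\ell}Y_{ikm}$, the target is $g=\gamma_{jk}+\mu_j\otimes\mu_k$, and $G_i=X_{ij}\otimes X_{ik}-g$. Known means correspond to $\mu_j=\mu_k=0$.
\end{itemize}
In both cases $g$ has second derivatives bounded by $C$, and $T_{i\iota}$ has a density $f$ with $c\le f\le C$. Let $V_{i\iota}$ be the response minus $g(T_{i\iota})$, and let $\mathbb T$ denote the collection of all times. For integers $\nu\ge1$,
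\[
E(V_{i\iota}\mid\mathbb T)=0,\qquad E(|V_{i\iota}|^\nu\mid\mathbb T)\le\nu!\,C^\nu,\qquad E|G_i(z)|^\nu\le\nu!\,C^\nu .
\]
Write $a_i$ for the weights. Write $N_i^{(r)}$ and $b_r\le1/2$ for the number of observations and the bandwidth in coordinate $r$. Set
\[
b=\max_rb_r,\quad\beta=\prod_rb_r,\quad\Pi_i=\prod_r\Big(1+\frac1{N_i^{(r)}b_r}\Big),\quad q=\sum_ia_i^2\Pi_i,\quad A=\sum_ia_i^2,\quad\bar a=\max_ia_i .
\]
Let $\bx(z)=(1,z_1/b_1,\dots,z_d/b_d)^\top$, $K_*(z)=\prod_rK_{b_r}(z_r)$ and $\bk=K_*\bx$. Let $F_i$ be the empirical measure of $(T_{i\iota})_{\iota\in\cI_i}$, and put $F=\sum_ia_iF_i$. Define
\[
S(t)=\int\bk(z-t)\bx(z-t)^\top F(dz),\qquad W_i(t)=\frac{a_i}{|\cI_i|}\sum_{\iota\in\cI_i}\bk(T_{i\iota}-t)V_{i\iota},\qquad W=\sum_iW_i .
\]
The matrix $\bar S=ES$ is bounded, and depends neither on the weights nor on the numbers of observations. Finally, let $R_i(t)=\beta^{-1}F_i(B_t)$, where $B_t=\prod_r[t_r-b_r,t_r+b_r]$.

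\begin{lma}\label{l1}
\textup{(i)} $ER_i(t)^\nu\le C\Pi_i^{\nu-1}$ for $\nu\in\{2,4\}$.

\textup{(ii)} For $w\ge1$, $R_i(t)\le C\prod_r\min\{1/b_r,\,1+w/(N_i^{(r)}b_r)\}$ with probability at least $1-2e^{-w}$.

\textup{(iii)} For all $\nu\ge1$, $E(|W_i(t)|^\nu\mid\mathbb T)\le\nu!\{Ca_iR_i(t)\}^\nu$ and $E\nm{W_i}^\nu\le\nu!(Ca_i\beta^{-1/2})^\nu$. Moreover,
\[
E\nm{W_i}^2\le Ca_i^2\Pi_i,\qquad E\nm{W_i}^4\le Ca_i^4\Pi_i^3,\qquad E\ip{W_i}h^2\le Ca_i^2\nm h^2 .
\]
Part \textup{(iii)} does not use the centering of the $V_{i\iota}$.
\end{lma}

\begin{proof}
Let $M_r$ count the times of subject $i$ in coordinate $r$ that lie within $b_r$ of $t_r$. It is binomial with mean at most $2MN_i^{(r)}b_r$, and $F_i(B_t)\le2\prod_rM_r/N_i^{(r)}$. Part (ii) follows from $M_r\le N_i^{(r)}$ and $Ee^{M_r}\le e^{2EM_r}$.

For (i), write
\[
EF_i(B_t)^\nu=|\cI_i|^{-1}\sum_\iota E\{1(T_{i\iota}\in B_t)F_i(B_t)^{\nu-1}\}.
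\]
For each $\iota$, we have $M_r\le2+M_r'$, where the binomial count $M_r'$ omits the times forming $T_{i\iota}$. The $M_r'$ are jointly independent of $T_{i\iota}$, and $\{E(2+M_r')^6\}^{1/6}\le C(1+N_i^{(r)}b_r)$. By H\"older's inequality, each summand is at most $C\beta(\beta\Pi_i)^{\nu-1}$.

The first two bounds of (iii) follow from Minkowski's inequality, since $|\bk|\le C/\beta$ and $\nm\bk\le C\beta^{-1/2}$. The next two follow from (i) and Jensen's inequality. For the last, put $\tilde h(z)=\int\bk(z-t)^\top h(t)\,dt$. Young's inequality gives $\nm{\tilde h}\le C\nm h$, so
\begin{equation}\label{weak}
E\ip{\bk(T_{i\iota}-\cdot)V_{i\iota}}h^2\le CE\tilde h(T_{i\iota})^2\le C\nm h^2 .
\end{equation}
Now average over $\iota$ and use Jensen's inequality.
\end{proof}

Let $\hat g$ be the local linear estimator, and let $e_1$ be the first unit vector.

\begin{lma}\label{l2}
There is $c>0$ such that $\bar S(t)\succeq cI$ for all $t$. If $q\{x+\log(1/\beta)\}\le c$, it is likely that $S(t)\succeq cI$ for all $t$. On that event,
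\[
\nm{\hat g-g-e_1^\top S^{-1}W}\le Cb^2,\qquad\nm{\hat g-g-e_1^\top S^{-1}W}_\infty\le Cb^2(1+\nm{S-\bar S}_\infty).
\]
\end{lma}

\begin{proof}
By A1, $K\ge c$ on $I_K\cup(-I_K)$ for some interval $I_K\subset(0,1)$. Divide coordinate $r$ into $\lceil5/(|I_K|b_r)\rceil$ equal intervals. This produces at most $C/\beta$ cells. For a cell $B$, the variables $\xi_i=a_iF_i(B)$ are independent and nonnegative. They satisfy $\sum_iE\xi_i\ge c\beta$ and, by Lemma~\ref{l1}, $\sum_iE\xi_i^2\le C\beta^2q$. Since $Ee^{-\lambda\xi_i}\le\exp(-\lambda E\xi_i+\lambda^2E\xi_i^2/2)$ for $\lambda\ge0$,
\[
\Pr\{F(B)\le EF(B)/2\}\le e^{-c/q}.
\]
It is therefore likely that $F(B)\ge c\beta$ for every cell.

Given $t$, one of the intervals $t_r\pm b_rI_K$ lies in $[0,1]$, and it contains four consecutive intervals of the partition. In the resulting array of $4^d$ cells, let $B_0$ be the lowest corner cell, and let $B_r$ be its translate by three cells in direction $r$. Take any $z_r\in B_r$, $0\le r\le d$. In units of cell lengths, $z_r-z_0$ has $r$th coordinate at least $2$, and any other coordinate is at most $1$ in modulus. Hence the matrix with rows $\bx(z_r-t)^\top$ has bounded entries and determinant bounded away from zero. It follows that
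\[
\theta^\top S(t)\theta\ge c\sum_{r=0}^d\inf_{z\in B_r}\{\theta^\top\bx(z-t)\}^2\ge c|\theta|^2 .
\]
The same argument applies to $\bar S$.

The difference $\hat g(t)-g(t)-e_1^\top S(t)^{-1}W(t)$ is the first entry of the least squares coefficient $\theta$ fitted to the first-order Taylor remainder of $g$ at $t$. This remainder is at most $Cb^2$ on $B_t$. Projections contract, so $c|\theta|^2\le\theta^\top S(t)\theta\le Cb^4e_1^\top S(t)e_1$. Both bounds follow, the first because $\int e_1^\top S(t)e_1\,dt\le1$.
\end{proof}

The next lemma extends Talagrand's inequality by truncation, in the manner of \cite{Ad}.

\begin{lma}\label{l3}
Let $Z=\sum_iZ_i$, where the $Z_i$ are independent centered elements of a separable Hilbert space. Suppose that $E\nm{Z_i}^\nu\le\nu!(a_iB)^\nu$ for all $\nu\ge1$, and that $E\ip Zh^2\le\sigma^2\nm h^2$ for all $h$. For each $\lambda\ge2$, it is likely that
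\[
\nm Z_\cG\le C\{E\nm Z_\cG+\sqrt x(\sigma+B\sqrt A/\lambda)+x\bar aB\log\lambda\}.
\]
In particular, if $\cL$ is a fixed linear operator of norm at most $C$, it is likely that
\begin{equation}\label{conc}
\nm{\cL W}_\cG\le C\{E\nm{\cL W}_\cG+\sqrt{xA}+x\bar a\beta^{-1/2}\log(1/\beta)\}.
\end{equation}
\end{lma}

\begin{proof}
Let $Z_i'=Z_i1(\nm{Z_i}\le8a_iB\log\lambda)$ and $Z_i''=Z_i-Z_i'$. Since $E\exp\{\nm{Z_i}/(2a_iB)\}\le2$, we have $\Pr(Z_i''\ne0)\le2\lambda^{-4}$. By the Cauchy--Schwarz inequality, $E\nm{Z_i''}^\nu\le2\nu!(2a_iB)^\nu\lambda^{-2}$. Thus the centered sum of the $Z_i''$ has expected norm at most $CB\sqrt A/\lambda$. By Bernstein's inequality, its norm is likely to be at most $C(B\sqrt{xA}/\lambda+x\bar aB)$. Apply Talagrand's inequality to the $Z_i'-EZ_i'$, whose directional variances do not exceed those of the $Z_i$, and add the two bounds. For \eqref{conc}, use Lemma~\ref{l1} and $\lambda=1/\beta$.
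\end{proof}

Let $\bar W_i(t)=E\{W_i(t)\mid X_i\}=a_i\int\bk(z-t)G_i(z)f(z)\,dz$. Note that $E|\bar W_i(t)|^\nu\le\nu!(Ca_i)^\nu$. The following lemma is Hoeffding's decomposition, conditional on $X_i$.

\begin{lma}\label{l4}
One has $W_i=\bar W_i+W_i^{(1)}+W_i^{(2)}$, where the terms are centered and depend only on subject $i$, and $E|W_i^{(1)}(t)|^2\le Ca_i^2\sum_r(N_i^{(r)}b_r)^{-1}$. If $d=1$, then $W_i^{(2)}=0$. If $d=2$, then
\[
E|W_i^{(2)}(t)|^2\le\frac{Ca_i^2}{N_i^{(1)}N_i^{(2)}\beta},\qquad E\ip{W_i^{(2)}}h^2\le\frac{Ca_i^2\nm h^2}{N_i^{(1)}N_i^{(2)}} .
\]
In particular, $E|W_i(t)-\bar W_i(t)|^2\le Ca_i^2(\Pi_i-1)$.
\end{lma}

\begin{proof}
For $d=1$, the terms $\bk(T_{i\iota}-t)V_{i\iota}$ are independent given $X_i$ and have second moments at most $C/b$, which proves the claim.

For $d=2$, put $\zeta_\ell=(T_{ij\ell},\epsilon_{ij\ell})$, $\zeta_m'=(T_{ikm},\epsilon_{ikm})$ and $H_{\ell m}=\bk(T_{i\iota}-\cdot)V_{i\iota}$, where $\iota=(\ell,m)$. Define $H_0=\bar W_i/a_i$ and
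\[
H_{\ell\cdot}=E(H_{\ell m}\mid X_i,\zeta_\ell)-H_0,\quad H_{\cdot m}=E(H_{\ell m}\mid X_i,\zeta_m')-H_0,\quad H_{\ell m}^\circ=H_{\ell m}-H_{\ell\cdot}-H_{\cdot m}-H_0 .
\]
The errors are centered, so $H_{\ell\cdot}$ does not depend on $m$, nor $H_{\cdot m}$ on $\ell$. All values of $\ell$ occur equally often in $\cI_i$, as do all values of $m$. The decomposition therefore holds with
\[
W_i^{(1)}=\frac{a_i}{N_i^{(1)}}\sum_\ell H_{\ell\cdot}+\frac{a_i}{N_i^{(2)}}\sum_mH_{\cdot m},\qquad W_i^{(2)}=\frac{a_i}{|\cI_i|}\sum_{(\ell,m)\in\cI_i}H_{\ell m}^\circ .
\]
Given $X_i$, the $H_{\ell\cdot}$ are independent and centered. Since $EK_{b_2}(T_{ikm}-t_2)\le M$, the conditional Cauchy--Schwarz inequality gives
\[
E|H_{\ell\cdot}(t)|^2\le CE\{K_{b_1}^2(T_{ij\ell}-t_1)K_{b_2}(T_{ikm}-t_2)V_{i\iota}^2\}\le C/b_1 .
\]
The $H_{\cdot m}$ are handled symmetrically.

The term $H^\circ_{\ell m}$ has mean zero given $(X_i,\zeta_\ell)$, and also given $(X_i,\zeta_m')$. Under either design, it is thus uncorrelated with $H^\circ_{\ell'm'}$ unless $(\ell',m')$ is $(\ell,m)$ or $(m,\ell)$. The bounds for $W_i^{(2)}$ follow from $E|H_{\ell m}(t)|^2\le C/\beta$ and \eqref{weak}, because conditional expectations contract second moments.
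\end{proof}

\begin{lma}\label{l5}
Assume also A2 and $\min_rb_r\ge n^{-M}$. Let $\kappa=\max_ia_i\prod_r\min\{1/b_r,\,1+y/(N_i^{(r)}b_r)\}$. It is likely that
\begin{equation}\label{sup1}
\nm{S-\bar S}_\infty+\nm W_\infty\le C(\sqrt{yq}+y\kappa).
\end{equation}
Under B4, it is also likely that
\begin{equation}\label{sup2}
\nm W_\infty\le C\{\sqrt{y(q-A)}+\sqrt{xA}+y^2\kappa/x\}.
\end{equation}
\end{lma}

\begin{proof}
The functions $S$ and $\bar S$ have Lipschitz constants at most $Cn^{3M}$. That of $W$ is at most $Cn^{3M}\sum_ia_i|\cI_i|^{-1}\sum_\iota|V_{i\iota}|$, which is likely to be at most $Cn^{3M}e^x$ by Markov's inequality. Since $\kappa\ge\bar a\ge1/n$, it suffices to work on a grid of mesh $e^{-x}n^{-3M-1}$. This grid has at most $e^{C_0y}$ points for a constant $C_0$.

Fix a grid point $t$, and let $\mathcal E_i=\{a_iR_i(t)\le C\kappa\}$. By Lemma~\ref{l1}(ii), $C$ can be chosen so that $\Pr(\mathcal E_i^c)\le e^{-(C_0+2M+1)y}$. It is then likely that all these events hold at all grid points. The variables $W_i(t)1_{\mathcal E_i}$ are centered, because $\mathcal E_i$ depends only on the times. By Lemma~\ref{l1},
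\begin{equation}\label{mom}
\sum_iE|W_i(t)1_{\mathcal E_i}|^\nu\le\nu!\,C^\nu q\kappa^{\nu-2},\qquad\nu\ge2 .
\end{equation}
The contribution of subject $i$ to $S(t)$ has norm at most $Ca_iR_i(t)$, so these contributions also satisfy \eqref{mom} after truncation to $\mathcal E_i$. The truncation changes $\bar S(t)$ by at most $C\beta^{-1}\max_i\Pr(\mathcal E_i^c)\le C/n$. Bernstein's inequality at level $(C_0+1)y$ and a union bound prove \eqref{sup1}.

For \eqref{sup2}, let $\xi_i=W_i(t)1_{\mathcal E_i}-\bar W_i(t)$. These variables are centered and also satisfy \eqref{mom}. Put $\sigma^2=q-A+Ax/y$, which is at least $qx/y$. By Lemma~\ref{l4} and $\Pr(\mathcal E_i^c)\le1/y$, we have $\sum_iE|\xi_i|^2\le C\sigma^2$. For $\nu\ge3$, we have $q\kappa^{\nu-2}\le\sigma^2(\kappa y/x)^{\nu-2}$. Hence it is likely that $|\sum_i\xi_i|\le C(\sigma\sqrt y+y^2\kappa/x)$ at all grid points.

It remains to bound $\sum_i\bar W_i(t)=\int\bk(z-t)G(z)f(z)\,dz$, where $G=\sum_ia_iG_i$. By \eqref{incr} and the Cauchy--Schwarz inequality, $E|G_i(z)-G_i(z')|\le C|z-z'|$. The inequality $E|D|^\nu\le(E|D|\,E|D|^{2\nu-1})^{1/2}$ then gives
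\[
E|G_i(z)-G_i(z')|^\nu\le\nu!\,C^\nu|z-z'|^{1/2}.
\]
Let $x_s=2^sx$, and let $s^*$ be the first index with $x_{s^*}\ge(2M+1)y$. Let $\pi_s$ round to a grid of at most $Ce^{2x_s}$ points, with $|z-\pi_sz|\le e^{-x_s}$. There are at most $Ce^{3x_s}$ pairs $(\pi_sz,\pi_{s-1}z)$. Apply Bernstein's inequality at level $4x_s$ to the corresponding increments of $G$, and at level $4x$ to the values $G(\pi_0z)$. It is then likely that
\[
\nm{G\circ\pi_{s^*}}_\infty\le C\Big\{\sqrt{xA}+\sum_{s\ge1}(Ax_se^{-x_s/4})^{1/2}+\bar a\sum_{s\le s^*}x_s\Big\}\le C(\sqrt{xA}+y\bar a).
\]
Replacing $G$ by $G\circ\pi_{s^*}$ changes the integral by at most $C\beta^{-1}\int|G-G\circ\pi_{s^*}|$, uniformly in $t$. This quantity has expectation at most $Ce^{-x}/n$, so it is likely to be at most $C/n$.
\end{proof}

\subsection{Proofs of Results in Section~\ref{s3}}

\begin{proof}[Proofs of Theorems~\ref{t1} and \ref{t3}]
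By Lemma~\ref{l1}, $E\nm W\le C\sqrt q$. Under the condition of Lemma~\ref{l2}, that lemma and \eqref{conc} show that it is likely that
\begin{equation}\label{L2}
\nm{\hat g-g}+\nm W\le C\{b^2+\sqrt q+\sqrt{xA}+x\bar a\beta^{-1/2}\log(1/\beta)\}.
\end{equation}
If Lemma~\ref{l5} also applies and $yq\le1$, it is likely that
\begin{equation}\label{Linf}
\nm{\hat g-g}_\infty\le C(b^2+y\kappa+\nm W_\infty).
\end{equation}
Take $d=1$. Theorem~\ref{t1} follows from \eqref{L2} with $x=RL$. Theorem~\ref{t3} follows from \eqref{Linf} and \eqref{sup1} with $x=2\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
For both schemes, $A_j\le\bar a_j\le C/n$ and $q_j\le Cn^{-1}\{1+(N_*b)^{-1}\}$. Since $b\ge(L/n)^{1/3}$, assumption C2 holds and the last term in Theorem~\ref{t1} is $o\{(L/n)^{1/2}\}$. The other terms give the stated rate.
\end{proof}

All lower bounds use uniform design densities, iid standard normal errors and independent components. The variables $\xi$ in these constructions are independent standard normal unless stated otherwise. Fix a smooth $\phi$ supported in $(0,1)$, with $0\le\phi\le\max\phi=1$. For $1\le u\le m$, put $\phi_{m,u}(t)=\phi\{m(2t-1)-u+1\}$. These functions have disjoint supports in $[1/2,1]$. They satisfy $c/m\le\nm{\phi_{m,u}}^2\le1/m$ and $\nm{\phi_{m,u}^{(r)}}_\infty\le Cm^r$ for $r\le2$.

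For the mean, take $X_j=\sum_{u\le m}(\xi_{ju}+\theta_{ju})\phi_{m,u}$ with $|\theta_{ju}|\le m^{-2}$. These models belong to $\cP_\mu$. Suppose that only row $j$ of $\theta$ is nonzero. The divergence from $\theta=0$ for subject $i$ is at most $|\theta|^2/2$, by data processing. It is also at most $N_{ij}|\theta|^2/(2m)$, by conditioning on the $\xi_{ju}$ and the times. The total divergence therefore satisfies
\begin{equation}\label{KL1}
\mathrm{KL}\le\tfrac12|\theta|^2\sum_i\min(1,N_{ij}/m)\le|\theta|^2n_j(1/m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Lower bound.} First take $m=1$, and let $\theta$ be zero or have a single entry $\pm c(L/n)^{1/2}$. There are $2p+1$ such models, with $\mathrm{KL}\le c^2L$. For small $c$, Fano's lemma gives the term $(L/n)^{1/2}$. Next, choose $j$ with the largest $h_j$. Put $m=\lceil C/h_j\rceil$ and let row $j$ range over $m^{-2}\Theta_m$. The means are $cm^{-2}$ apart, and $\mathrm{KL}\le m^{-3}n_j(1/m)\le C^{-4}m$. For large $C$, Fano's lemma gives the term $h_j^2$.

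\emph{The estimator.} If $L\ge n^{1/5}$, Corollary~\ref{c1} shows that SUBJ attains $(L/n)^{1/2}$. So assume $L<n^{1/5}$. In this proof, let $\delta$ denote the claimed rate, and take $b=\delta^{1/2}$ and $x=RL$. Since $h_j\le(2/n)^{1/5}$,
\[
n^{-1/2}\le\delta\le3n^{-2/5},\qquad x\le y\le C\delta^{-1/2},\qquad n_j(b)\ge h_j^{-4}\ge\delta^{-2}.
\]
Fix $j$. Order the subjects by decreasing $N_{ij}$ and pair consecutive ones, dropping the last if $n$ is odd. Discard observations from the first member of each pair until the two counts agree. Separating the pairs gives two independent and identically distributed halves. Each has effective sample size at least $\{n_j(b)-1\}/2\ge\delta^{-2}/4$. On either half, the inverse variance weights $a_i\propto1/\Pi_i$ (compare \cite{ZW2}) satisfy $a_i\Pi_i=q\le4\delta^2$.

On the first half, use these weights and let $\cL$ be multiplication by $e_1^\top S^{-1}$. Define $W_i^+$ like $W_i$, but with the responses in place of the $V_{i\iota}$. Put $\Omega=\sum_iW_i^+\otimes W_i^+$, and let $Q$ project onto $\lceil L\rceil$ leading eigenfunctions of $\cL\Omega\cL^*$. (Set $Q=0$ if $S^{-1}$ is undefined or unbounded.) On the second half, compute $\hat\mu'$ with inverse variance weights and $\hat\mu''$ with SUBJ weights. Primes mark the corresponding $S$ and $W$. All three fits use the bandwidth $b$ and a kernel satisfying A1 and A2. The estimator is
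\[
\check\mu_j=(I-Q)\hat\mu'+Q\hat\mu''.
\]

\emph{Linearization.} All three fits have $A\le\bar a\le C\delta^2$ and $q,\kappa\le C\delta^{3/2}$. By Lemmas~\ref{l2} and \ref{l5}, it is likely that $S,S',S''$ have bounded inverses and are uniformly within $C\delta^{1/2}$ of the same $\bar S$. By \eqref{L2}, it is likely that $\nm{W'}+\nm{W''}\le C\delta^{3/4}$. On these events,
\begin{equation}\label{lin}
\nm{\check\mu_j-\mu_j}\le\nm{(I-Q)\cL W'}+\nm{Q\cL W''}+C\delta .
\end{equation}

\emph{The operator $\Omega$.} Because $\mu_j$ is bounded, Lemma~\ref{l1}(iii) applies to $W_i^+$. It gives
\[
\sum_iE\nm{W_i^+}^2\le C\delta^2,\qquad\sum_iE\nm{W_i^+}^4\le C\delta^6,\qquad\Pr(\nm{W_i^+}>C_1\delta^{7/4}w)\le2e^{-w}.
\]
Let $\Omega_w$ retain the summands of $\Omega$ with $\nm{W_i^+}\le C_1\delta^{7/4}w$. By Bernstein's inequality, it is likely that both the Hilbert--Schmidt norm and the absolute trace of $\Omega_w-E\Omega_w$ are at most
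\[
C(\sqrt x\,\delta^3+x\delta^{7/2}w^2)\le C(\delta^{11/4}+\delta^3w^2).
\]
For $w=y$, it is likely that $\Omega_w=\Omega$, and so $\tr\Omega\le C\delta^2$. For $w=2\log n$, the Cauchy--Schwarz inequality gives $\tr(E\Omega-E\Omega_w)\le C\delta^3$. Since $\Omega_w\preceq\Omega$, it is likely that $E\Omega\preceq\Omega+C\delta^{11/4}I$.

\emph{Conclusion.} Condition on a first half for which these bounds hold and $\cL$ has norm at most $C$. Since $W_i=W_i^+-E(W_i^+\mid\mathbb T)$, the covariance operator of $W'$ is dominated by $E\Omega$. By the choice of $Q$, the covariance operator of $(I-Q)\cL W'$ thus has norm at most
\[
\tr(\cL\Omega\cL^*)/L+C\delta^{11/4}\le C\delta^2/L .
\]
Also, $E\nm{W'}\le C\delta$. Lemma~\ref{l3}, with $B=C\delta^{-1/4}$ and $\lambda=n$, shows that the first term in \eqref{lin} is likely to be at most $C(\delta+\delta^{5/4}\log n)\le C\delta$. Finally, $Q$ has rank $\lceil L\rceil$, so Lemma~\ref{l1}(iii) gives $E\nm{Q\cL W''}^2\le CL/n$. By \eqref{conc} and $x/n\le C\delta^2$, the second term in \eqref{lin} is also likely to be at most $C\delta$.
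\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Put $x_j=h^4n_j(h)$. The bound $n_j(b)\ge nb/2$ shows that $h\le C(\Lambda/n)^{1/5}\to0$. Moreover, $x_j\ge\log(1/h)\ge1$ and $nh^5/2\le x_j\le nh^4$. Hence $h\ge n^{-1/4}$ and $\log n\le6x_j$. When $N_{ij}\equiv N$, it follows that $x_j=\log(p/h)\asymp\Lambda$, which gives the stated order of $h^2$.

For the upper bound, use the bandwidth $h$ and inverse variance weights, and take $x=x_j$ for component $j$. Then $q=1/n_j(h)$, $yq\le7h^4$ and $y\kappa\le yq/h\le7h^3$. By \eqref{Linf} and \eqref{sup1}, all errors are at most $Ch^2$ outside an event of probability $C\sum_je^{-x_j}=Ch$.

For the lower bound, relabel so that $x_1\le\dots\le x_p$. Some $s$ has $x_s\le2\log(2s/h)$, since otherwise $\sum_je^{-x_j}<h^2\sum_s(2s)^{-2}<h$. Let $m=\lceil C/h\rceil$, and let $\theta$ have one nonzero entry $\pm m^{-2}$ in one of its first $s$ rows. The resulting $2sm$ means are $m^{-2}$ apart in the uniform metric. By \eqref{KL1}, $\mathrm{KL}\le C^{-4}x_s\le2C^{-4}\log(2sm)$. Fano's lemma applies for large $C$.
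\end{proof}

\subsection{Auxiliary Lemmas for Covariance Estimation}

From now on, $\delta$ is given by \eqref{delta}, so that $2^J\asymp\delta^{-1/2}$. Let $\cM$ be the set of functions in the range of $P_J\otimes P_J$ whose $(u,v)$ blocks have rank at most $\rho_{uv}$. Let $\cG=\{h\in\cM-\cM:\nm h\le1\}$. Summing geometric series gives
\begin{equation}\label{geo}
\sum_{u,v\le J}2^{-\Delta_{uv}/16}\le C .
\end{equation}

\begin{lma}\label{l6}
For a distribution in $\cP_\gamma$, each $\gamma_{jk}$ is within $L^2$ distance $C\delta$ of $\cM$.
\end{lma}

\begin{proof}
Taylor expansion on dyadic squares gives $\nm{\gamma_{jk}-(P_J\otimes P_J)\gamma_{jk}}\le C4^{-J}$. For $u\ge1$, $\nm{D_uU_{ij}}$ is at most the distance from $U_{ij}$ to any step function on the dyadic intervals of level $u-1$. Hence \eqref{incr} gives $E\nm{D_uU_{ij}}^2\le C4^{-u}$, a bound that also holds for $u=0$. Since $\gamma_{jk}^{uv}=E(D_uU_{ij}\otimes D_vU_{ik})$, the singular values $s_1\ge s_2\ge\cdots$ of this block satisfy
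\[
\sum_ls_l\le E\big(\nm{D_uU_{ij}}\,\nm{D_vU_{ik}}\big)\le C2^{-u-v}.
\]
If $\rho_{uv}=2^{(u\wedge v)+1}$, truncation to rank $\rho_{uv}$ leaves the block unchanged. Otherwise the squared error is
\[
\sum_{l>\rho_{uv}}s_l^2\le\frac{(\sum_ls_l)^2}{\rho_{uv}+1}\le C2^{-4J-\Delta_{uv}/8}.
\]
The blocks are orthogonal, so \eqref{geo} completes the proof.
\end{proof}

\begin{lma}\label{l7}
Let $Z=\sum_iZ_i$, where the $Z_i$ are independent centered elements of $L^2([0,1]^2)$. If $E\ip Zh^2\le\sigma^2\nm h^2$ for all $h$, then
\[
E\nm Z_\cG^2\le C\sigma^2\delta^{-5/6}+C\delta^{-1/4}\Big(\sum_iE\nm{Z_i}^4\Big)^{1/2}.
\]
\end{lma}

\begin{proof}
Let $|B|_4^4=\tr\{(BB^\top)^2\}$ define the Schatten norm of order four. The blocks of $h\in\cG$ have rank at most $2\rho_{uv}$, so H\"older's inequality for singular values gives $\ip{Z^{uv}}{h^{uv}}\le(2\rho_{uv})^{1/4}|Z^{uv}|_4\nm{h^{uv}}$. Therefore
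\[
\nm Z_\cG^2\le\sum_{u,v\le J}(2\rho_{uv})^{1/2}|Z^{uv}|_4^2 .
\]
The blocks with $u>v$ are treated by transposition, so let $u\le v$. Write $B_i=Z_i^{uv}$, of size $d_1\times d_2$. The variance hypothesis implies
\[
\Sigma_1=\sum_iEB_iB_i^\top\preceq\sigma^2d_2I,\qquad\Sigma_2=\sum_iEB_i^\top B_i\preceq\sigma^2d_1I .
\]
In the expansion of $E|\sum_iB_i|_4^4$, only terms with all indices equal or equal in pairs survive. The crossed pairing satisfies $\tr\{(B_iB_{i'}^\top)^2\}\le\tr(B_i^\top B_iB_{i'}^\top B_{i'})$. Hence
\[
E|Z^{uv}|_4^4\le\tr\Sigma_1^2+2\tr\Sigma_2^2+\sum_iE\nm{Z_i}^4\le C\sigma^42^{u+2v}+\sum_iE\nm{Z_i}^4 .
\]
Put $\alpha=u-2J/3$ and $\omega=J-v$, so that $\Delta_{uv}=|\alpha|+\omega$. By the definition of $\rho_{uv}$,
\[
\rho_{uv}^{1/2}2^{u/2+v}\le C2^{5J/3}\min\{2^{\alpha-\omega},\,2^{-\alpha/2+\Delta_{uv}/16}\}.
\]
If $\alpha\ge\Delta_{uv}/4$, the second exponent is at most $-\Delta_{uv}/16$. Otherwise the first is $\alpha+|\alpha|-\Delta_{uv}\le-\Delta_{uv}/2$. By \eqref{geo}, these terms sum to at most $C2^{5J/3}\le C\delta^{-5/6}$. Finally,
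\[
\sum_{u,v\le J}\rho_{uv}^{1/2}\le C\sum_{u\le J}(J-u+1)2^{u/2}\le C\delta^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Proofs of Results in Section~\ref{s4}}

\begin{proof}[Proofs of Theorems~\ref{t5} and \ref{t7}]
Apply \eqref{L2} and \eqref{Linf} with $d=2$ to the centered data. Theorem~\ref{t5} follows with $x=RL$. For Theorem~\ref{t7}, use \eqref{sup1} with $x=2\Lambda$ and \eqref{sup2} with $x=RL$. In both cases $y\asymp\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
Both schemes satisfy $A_{jk}\le\bar a_{jk}\le C/n$ and
\[
q_{jk}-A_{jk}\le Cn^{-1}\{(N_*b)^{-1}+(N_*b)^{-2}\}.
\]
For SUBJ, this follows from the Cauchy--Schwarz inequality. For OBS, it follows from $a_{ijk}\le CN_{ij}N_{ik}/(n\bar N_j\bar N_k)$. Since $b\ge(L/n)^{1/3}$, assumption D2 holds and the last term in Theorem~\ref{t5} is $O\{(L/n)^{2/3}\log(n/L)\}$. This gives the rate. The additional condition is equivalent to $(nN_*^2)^{-1/3}=o\{(L/n)^{1/2}\}$. It implies $b^2=o\{(L/n)^{1/2}\}$ and $(N_*b)^{-2}=o(L)$, which proves the last assertion.
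\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t6}]
Fix $(j,k)$, and take $x=RL$ and $b=\delta^{1/2}$. By \eqref{delta},
\[
(nN^2)^{-1}\le\delta^{17/6},\qquad(nNb)^{-1}\le\delta^2,\qquad n^{-1}\le x/n\le C\delta^2 .
\]
For $d=2$, it follows that $q=n^{-1}\{1+(Nb)^{-1}\}^2\le4\delta^{11/6}$. Also, $q,\kappa\le4/(n\delta)$. The identity $\log n=\log(n\delta^2)+2\log(1/\delta)$ and the bound $n\delta^2\ge1$ give $y\le Cn\delta^2\log(1/\delta)$. Hence $yq+y\kappa\le C\delta\log(1/\delta)\to0$.

By Lemma~\ref{l2}, \eqref{sup1} and \eqref{L2}, it is likely that $S^{-1}$ is bounded and
\[
\nm{S-\bar S}_\infty\nm W\le C\{\delta\log(1/\delta)\}^{1/2}\delta^{11/12}\le C\delta .
\]
By \eqref{L2} with $d=1$, it is also likely that $\nm{\hat\mu_j\otimes\hat\mu_k-\mu_j\otimes\mu_k}\le C\delta$. Let $\cL$ now be multiplication by $e_1^\top\bar S^{-1}$, and put $Z=\cL W$. On the preceding events,
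\begin{equation}\label{lin2}
\nm{\tilde\gamma_{jk}-\gamma_{jk}-Z}\le C\delta .
\end{equation}

By Lemma~\ref{l4}, the covariance operator $\Sigma$ of $Z$ satisfies $\Sigma\preceq\sigma^2I+\Sigma_0$, where $\sigma^2=C/(nN^2)$. Here $\Sigma_0$ is twice the covariance operator of $\cL\sum_i(\bar W_i+W_i^{(1)})$, so that
\[
\tr\Sigma_0\le C\{n^{-1}+(nNb)^{-1}\}\le C\delta^2 .
\]
Let $Q$ project onto the eigenfunctions of $\Sigma$ whose eigenvalues exceed $2\sigma^2$. Such an eigenfunction $h$ satisfies $\ip{\Sigma h}h\le2\ip{\Sigma_0h}h$. Hence $E\nm{QZ}^2\le2\tr\Sigma_0\le C\delta^2$. The remainder $(I-Q)Z$ has directional variances at most $2\sigma^2$. By Lemma~\ref{l1}, $\sum_iE\nm{(I-Q)\cL W_i}^4\le Cq^3$. Lemma~\ref{l7} therefore gives
\[
E\nm{(I-Q)Z}_\cG^2\le C(\delta^{17/6-5/6}+\delta^{11/4-1/4})\le C\delta^2 .
\]
Thus $E\nm Z_\cG\le C\delta$, and by \eqref{conc} it is likely that $\nm Z_\cG\le C\delta$.

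By Lemma~\ref{l6}, some $\gamma^*\in\cM$ has $\nm{\gamma^*-\gamma_{jk}}\le C\delta$. By the Eckart--Young theorem, $\check\gamma_{jk}$ is a nearest point of $\cM$ to $\tilde\gamma_{jk}$. Consequently,
\[
\nm{\check\gamma_{jk}-\gamma^*}^2\le2\ip{\tilde\gamma_{jk}-\gamma^*}{\check\gamma_{jk}-\gamma^*}\le2\nm{\tilde\gamma_{jk}-\gamma^*}_\cG\,\nm{\check\gamma_{jk}-\gamma^*}.
\]
By \eqref{lin2}, $\nm{\tilde\gamma_{jk}-\gamma^*}_\cG\le\nm Z_\cG+C\delta\le C\delta$. It is thus likely that $\nm{\check\gamma_{jk}-\gamma_{jk}}\le C\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t8}]
Take $x=RL$, $b=\delta_\infty^{1/2}$ and $d=2$. Then $\Lambda(q-A)\le3\delta_\infty^2$, $LA\le\delta_\infty^2$ and $\Lambda q\to0$. By \eqref{Linf} and \eqref{sup2}, it remains to show that $\Lambda^2\kappa/L\le C\delta_\infty$. If $L\ge\log n$, this follows from $\kappa\le1/(n\delta_\infty)$. Otherwise $\Lambda\le2\log n$, $\delta_\infty\le Cn^{-1/4}$ and
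\[
\kappa\le Cn^{-1}\{1+\Lambda^2/(N^2\delta_\infty)\}\le C\Lambda\delta_\infty^2,
\]
which again suffices. For $d=1$, the quantities $q-A$ and $\kappa$ are no larger. The mean estimates, and therefore $\hat\mu_j\otimes\hat\mu_k$, have errors of at most the same order.
\end{proof}

\begin{proof}[Proofs of the lower bounds in Theorems~\ref{t6} and \ref{t8}]
Each term of the two rates is obtained from a separate family of centered Gaussian models. Note that $\log(2pm)\ge c\Lambda$ whenever $m\ge(n/\Lambda)^{1/6}$. This is clear if $p\ge n$, and otherwise $m\ge n^{1/12}$.

\emph{The parametric term.} Let each $X_j$ be a constant function whose value is standard normal. Change at most one variance to $1\pm c(L/n)^{1/2}$. By data processing, these $2p+1$ models have $\mathrm{KL}\le Cc^2L$. Fano's lemma gives the term $(L/n)^{1/2}$ in both metrics.

\emph{The terms with exponent $2/5$.} Let $X_j=\xi_j(1+g_j)$, where $g_j=\sum_{u\le m}\theta_{ju}\phi_{m,u}$ and $|\theta_{ju}|\le m^{-2}$. These models belong to $\cP_\gamma$, and $\gamma_{jj}(s,t)=1+g_j(t)$ for $s\le1/2$. Conditioning on the $\xi_j$ and the times bounds the divergence from $\theta=0$ by $nN|\theta|^2/(2m)$.

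For the $L^2$ metric, take $m=\lceil C(nN)^{1/5}\rceil$. Let the first row of $\theta$ range over $m^{-2}\Theta_m$ and set the other rows to zero, so that $\mathrm{KL}\le C^{-5}m$. For the uniform metric, take $m=\lceil C(nN/\Lambda)^{1/5}\rceil$. Use the $2pm$ arrays with a single entry $\pm m^{-2}$, for which $\mathrm{KL}\le C^{-5}\Lambda$. In each case the covariances are $cm^{-2}$ apart, and Fano's lemma applies.

\emph{A divergence bound.} For matrices $\Gamma,\Gamma_0\succeq I$, the two divergences between $N(0,\Gamma)$ and $N(0,\Gamma_0)$ sum to
\[
\tfrac12\tr\{\Gamma_0^{-1}(\Gamma-\Gamma_0)\Gamma^{-1}(\Gamma-\Gamma_0)\}\le\tfrac12\tr\{(\Gamma-\Gamma_0)^2\}.
\]
Apply this conditionally on the times. If one auto-covariance is changed by a function $D$, then
\begin{equation}\label{KL2}
\mathrm{KL}\le\frac n2\Big\{N(N-1)\nm D^2+N\int D(t,t)^2\,dt\Big\}.
\end{equation}
Let $\psi_{m,u}(t)=\phi_{m,u}(1-t)$. These functions are supported in $[0,1/2]$.

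\emph{The term with exponent $1/3$.} Start from $X_j=m^{-1}\sum_{u\le m}(\xi_{ju}\phi_{m,u}+\xi_{ju}'\psi_{m,u})$. For one pair $(j,u)$, set $\xi_{ju}'=\pm\xi_{ju}$. These $2pm$ models belong to $\cP_\gamma$, and their covariances are $m^{-2}$ apart in the uniform metric. Here $D=\pm m^{-2}(\phi_{m,u}\otimes\psi_{m,u}+\psi_{m,u}\otimes\phi_{m,u})$, which vanishes on the diagonal. By \eqref{KL2}, $\mathrm{KL}\le nN^2m^{-6}$. Taking $m=\lceil C(nN^2/\Lambda)^{1/6}\rceil$ completes the proof of Theorem~\ref{t8}.

\emph{The term with exponent $6/17$.} For an $m^2\times m^3$ matrix $\theta$ with entries in $\{0,1\}$, put
\[
X_1=\sum_{u=1}^{m^2}\xi_u\Big(m^{-2}\psi_{m^2,u}+m^{-4}\sum_{v=1}^{m^3}\theta_{uv}\phi_{m^3,v}\Big),
\]
and let the other components vanish. Writing $\psi_u=\psi_{m^2,u}$ and $\phi_v=\phi_{m^3,v}$, the covariance of $X_1$ is
\[
\gamma_\theta=m^{-4}\sum_u\psi_u\otimes\psi_u+m^{-6}\sum_{u,v}\theta_{uv}(\psi_u\otimes\phi_v+\phi_v\otimes\psi_u)+m^{-8}\sum_{v,v'}(\theta^\top\theta)_{vv'}\,\phi_v\otimes\phi_{v'} .
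\]
The tensor products have disjoint supports, and $0\le(\theta^\top\theta)_{vv'}\le m^2$. The second derivatives of the products are $O(m^4)$ in the first sum and $O(m^6)$ in the other two. Hence B4 holds with an absolute constant, and the models belong to $\cP_\gamma$. Also, $\nm{\gamma_\theta-\gamma_0}_\infty\le m^{-6}$, so \eqref{KL2} gives $\mathrm{KL}\le nN^2m^{-12}$.

Let $\theta$ range over $\Theta_{m^5}$. For distinct $\theta$ and $\theta'$, the middle sum gives
\[
\nm{\gamma_\theta-\gamma_{\theta'}}^2\ge m^{-12}\cdot\frac{m^5}8\cdot cm^{-5}\ge cm^{-12}.
\]
Choose $m=\lceil C(nN^2)^{1/17}\rceil$, so that $\mathrm{KL}\le C^{-17}m^5$. Since $\log|\Theta_{m^5}|\ge m^5(\log2)/8$, Fano's lemma applies for large $C$. It gives a lower bound of order $m^{-6}\asymp(nN^2)^{-6/17}$, which completes the proof of Theorem~\ref{t6}.
\end{proof}

\end{document}
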